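\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Conj}[Thm]{Conjecture}
\numberwithin{equation}{section}

\newcommand{\SB}{\mathsf{SB}}
\newcommand{\CH}{\mathcal{H}}
\newcommand{\CJ}{\mathcal{J}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\BV}{\mathbb{V}}
\newcommand{\BD}{\mathbb{D}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\op}{\mathrm{op}}

\title{Invertible complexes of Soergel bimodules and braid groups}
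\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a finite Coxeter group, Rouquier complexes embed the braid group into the Picard group of the Hecke category. We ask whether, up to shifts, there are any other invertible objects, and we prove that there are none for dihedral groups. For all finite Coxeter groups, we prove that the braid group is a retract of the Picard group and that the invertible complexes lying between the unit and the full twist are Rouquier complexes. The full classification in rank at least three is left open.
\end{abstract}
\maketitle
{\small\tableofcontents}

\section{Introduction}

Let $(W,S)$ be a finite Coxeter system of rank $r\geq 1$ with longest element $w_0$, and let $\Br$ be its braid group. Let $\SB$ be the category of Soergel bimodules for the geometric representation of $W$ over $\BR$ \cite{So07}. The {\it Hecke category} $\CH:=K^b(\SB)$ is a monoidal triangulated category, with product $\star$, grading shift $(1)$ and cohomological shift $[1]$. Rouquier \cite{Ro06} attached an invertible object $F_\beta\in\CH$ to each braid $\beta$. These complexes underlie the braid group action on category $O$ and triply graded link homology \cite{Kh07}.

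\begin{defi}
The {\it Picard group} $\Pic(\CH)$ is the group of isomorphism classes of invertible objects of $\CH$.
\end{defi}

Rouquier's construction and the two shifts give a homomorphism
\begin{equation}\label{eq: Phi}
\Phi\colon \Br\times\BZ^2\rightarrow \Pic(\CH),\qquad (\beta,j,i)\mapsto F_\beta(j)[i].
\end{equation}
Rouquier conjectured that $F_\beta$ determines $\beta$. This follows from \cite{KS02} in type $A$ and from \cite{BT11} in simply laced types, and Jensen \cite{Je17} proved it for all finite $W$. Our subject is the complementary statement, which would recover the braid group from the monoidal category alone.

\begin{Conj}\label{conj}
The map $\Phi$ is surjective.
\end{Conj}

The closest results that we know concern categories on which $\Br$ acts. Rouquier and Zimmermann \cite{RZ03} computed the derived Picard group of the Brauer tree algebra with two edges. Aihara and Mizuno \cite{AM17} classified tilting complexes over preprojective algebras of Dynkin type. Spherical objects in the corresponding $2$-Calabi--Yau categories were classified in \cite{BDL23,HW22}. Such categories see only a small part of $\CH$, and an invertible complex might act trivially on them without being trivial. To our knowledge, $\Pic(\CH)$ has not been determined for any Coxeter system of rank at least two.

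\begin{Thm}[Corollary \ref{cor: dihedral}]\label{thm: intro dihedral}
Conjecture \ref{conj} holds when $r\leq 2$. Thus $\Pic(\CH)\cong\Br\times\BZ^2$ for every finite dihedral group, in particular in types $A_2$, $B_2$ and $G_2$.
\end{Thm}

We do not prove Conjecture \ref{conj} for $r\geq 3$. The next two theorems hold in every rank and go part of the way.

{\bf The lowest cells:} Let $B_x$, $x\in W$, be the indecomposable Soergel bimodules. Let $\CJ\subset\SB$ be the two-sided tensor ideal generated by the $B_{sw_0}$, $s\in S$, see Section \ref{ssec: J}. Let $\sN\subset\Pic(\CH)$ be the subgroup of those $X$ for which $X\star B\cong B$ for all $B\in\CJ$.

\begin{Thm}[Theorem \ref{thm: semidirect}]\label{thm: intro semidirect}
The subgroup $\sN$ is normal, and $\Phi$ gives a decomposition
\[\Pic(\CH)=\sN\rtimes(\Br\times\BZ^2).\]
\end{Thm}

So every invertible complex has an underlying braid, and Conjecture \ref{conj} says that $\sN$ is trivial.

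{\bf The full twist:} Let $\Delta\in\Br$ be the positive lift of $w_0$ and put $\bF:=F_\Delta$. Let $\CH^{\geq 0}$ consist of the objects isomorphic to complexes concentrated in nonnegative degrees. For invertible $X,Y$ we write $X\leq Y$ if $X^{-1}\star Y\in\CH^{\geq 0}$. We denote the unit object by $R$.

\begin{Thm}[Theorem \ref{thm: window}, Corollary \ref{cor: short}]\label{thm: intro window}
Let $X$ be invertible.

\noindent
(a) We have $R\leq X\leq\bF^2$ if and only if $X\cong F_\beta(j)$, where both $\beta$ and $\beta^{-1}\Delta^2$ are positive braids.

\noindent
(b) If $X$ is concentrated in three consecutive cohomological degrees, then $X$ lies in the image of $\Phi$.
\end{Thm}

\subsection{Ideas of proof}
We first control an invertible complex $X$ on the ideal $\CJ$, and then try to extend this control to the unit object.

Since $X\star-$ is an equivalence, no indecomposable bimodule can occur at both ends of the complexes $X\star B$, unless they are all concentrated in one degree. Since $X\star-$ commutes with the right action of $\SB$, the bimodules at either end form a union of right cells. In $\CJ$ the right cells other than $\{w_0\}$ are indexed by $S$, and each generator of $\Br$ moves exactly one of them. We can therefore shorten $X$ on $\CJ$ by multiplying it with Rouquier complexes. The shortening procedure is modelled on the mutation arguments of \cite{AM17,HW22}, and the detection of positive braids is in the spirit of \cite{BT11,Je17}. This gives Theorem \ref{thm: intro semidirect}.

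In rank two, $\CJ$ contains every indecomposable except $R$. A nontrivial element of $\sN$ then gives a periodic resolution of $R$ by objects of $\CJ$. We exclude it by showing that a binomial would have a double root.

In general, the identity of $R$ factors through $\CJ$ away from a subset of codimension two in $\operatorname{Spec}R$. For $X\in\sN$ we thus get a map $R\rightarrow X$ away from this subset. The bounds in Theorem \ref{thm: intro window} make the relevant Hom module reflexive, so the map extends. Reduction to codimension one is a standard method in this subject, see \cite{AJS94,So07}.

\subsection{Further directions}

\subsubsection{Higher rank}
By Lemma \ref{lem: between}, every invertible complex lies between two powers of $\bF$ after a cohomological shift. Conjecture \ref{conj} would therefore follow if $\bF^2$ could be replaced by arbitrary powers in Theorem \ref{thm: intro window}(a). Our proof of reflexivity does not apply to higher powers.

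\subsubsection{Affine Weyl groups}
The question also makes sense for affine Hecke categories. Our arguments use the longest element throughout and do not cover them.

\subsection{Outline}
Section \ref{sec: setup} collects the known results that we use. Section \ref{sec: ends} studies the extreme terms of invertible complexes. Theorems \ref{thm: intro semidirect}, \ref{thm: intro dihedral} and \ref{thm: intro window} are proved in Sections \ref{sec: braid}, \ref{sec: rank two} and \ref{sec: window}, respectively.

\section{Set up}\label{sec: setup}

\subsection{Soergel bimodules}
Let $\h$ be the geometric representation of $W$. It has dimension $r$, and the simple roots $\alpha_s$ form a basis of $\h^*$. Let $R=S(\h^*)$ with $\deg\h^*=2$, and let $Q$ be the fraction field of $R$. We use the conventions $M(1)^k=M^{k+1}$ and $\Hom^\bullet(M,N)=\bigoplus_k\Hom(M,N(k))$. We often write $MN$ for $M\star N=M\otimes_RN$.

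For $w\in W$, let $R_w$ be the left module $R$ with right action $m\cdot f=w(f)m$. The category $\SB$ is generated by the bimodules $B_s=R\otimes_{R^s}R(1)$ under products, shifts, sums and summands. It is a rigid Krull--Schmidt category with indecomposable objects $B_x(k)$. We use the following facts from \cite{So07,EW14}, see also \cite{EMTW20}.

\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} We have $\End(B_x)=\BR$. If $B_x(k)\rightarrow B_y(l)$ is nonzero and not an isomorphism, then $k<l$.
\item\label{S2} If $sy<y$, then $B_sB_y\cong B_y(1)\oplus B_y(-1)$. If $sy>y$, then
\[B_sB_y\cong B_{sy}\oplus\bigoplus_{z<y,\ sz<z}B_z^{\oplus\mu(z,y)},\]
where $\mu(z,y)=1$ when $\ell(z)=\ell(y)-1$. The same formulas hold on the right.
\item\label{S3} We have $\sum_k\dim\Hom(B_x,B_y(k))\,v^k=g_{x,y}/(1-v^2)^r$ with $g_{x,y}\in\BZ[v]$ and $\det(g_{x,y})=1$. Indeed, $g=h^{T}h$, where $h$ is the unitriangular matrix expressing the Kazhdan--Lusztig basis in the standard basis.
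\item\label{S4} For $B\in\SB$ we have $B\otimes_RQ\cong\bigoplus_x(R_x\otimes_RQ)^{\oplus m_x(B)}$. The element $m(B)=\sum_xm_x(B)x\in\BZ W$ is multiplicative in $B$. The number $m_x(B_y)=P_{x,y}(1)$ is nonzero if and only if $x\leq y$, and $m_{sx}(B_y)=m_x(B_y)$ if $sy<y$.
\end{enumerate}
We also use the monotonicity of Kazhdan--Lusztig polynomials \cite{Pl17}:
\begin{equation}\label{eq: monotone}
m_x(B_y)\geq m_{x'}(B_y)\qquad\text{for $x\leq x'$}.
\end{equation}

\subsection{Complexes}
A morphism in $\SB$ is {\it radical} if none of its components between indecomposable summands is an isomorphism. A complex is {\it minimal} if its differentials are radical. Any bounded complex is the direct sum of a contractible complex and a minimal one, and the latter is unique up to isomorphism.

Let $\CH^{\geq a}$, resp.\ $\CH^{\leq b}$, consist of the objects whose minimal complex lies in degrees $\geq a$, resp.\ $\leq b$. These classes are closed under extensions, and the bounds add under $\star$. The inverse of an invertible complex is its dual. Hence, for $X$ invertible,
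\begin{equation}\label{eq: inverse}
X\in\CH^{\geq 0}\iff X^{-1}\in\CH^{\leq 0}.
\end{equation}

There is a contravariant autoequivalence $\BD$ of $\CH$ with $\BD(MN)\cong\BD(M)\BD(N)$ and $\BD(B_x(k)[i])\cong B_x(-k)[-i]$. Exchanging the left and right actions of $R$ gives a covariant autoequivalence $M\mapsto M^{\op}$, which reverses the order of products.

Let $\BV$ be the natural functor from $\CH$ to the bounded derived category of graded $R$-bimodules. It is fully faithful on $\SB$. It is monoidal, because Soergel bimodules are free on each side.

\subsection{Rouquier complexes}
The complexes
\[F_s=[B_s\rightarrow R(1)],\qquad F_s^{-1}=[R(-1)\rightarrow B_s],\]
with $B_s$ in degree $0$, are mutually inverse. The $F_s$ satisfy the braid relations \cite{Ro06}, and this defines $F_\beta$. For $w\in W$ we write $F_w$ for the complex of the positive lift of $w$. We have $\BD F_s\cong F_s^{-1}$ and $F_s^{\op}\cong F_s$, and $F_\beta\in\CH^{\geq 0}$ for positive $\beta$. By \cite[\S 6]{EW14},
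\begin{equation}\label{eq: absorb}
F_s^{\pm1}B_y\cong B_y(\mp1)\qquad\text{if $sy<y$}.
\end{equation}
Put $E_w=(F_{w^{-1}})^{-1}$. Libedinsky and Williamson \cite{LW14} proved that
\begin{equation}\label{eq: LW}
\Hom^\bullet_{\CH}(F_x,E_y[i])\cong\begin{cases}R&\text{if $x=y$ and $i=0$},\\ 0&\text{otherwise}.\end{cases}
\end{equation}
Finally, $\Delta^2$ is central in $\Br$, and every braid has the form $\gamma^{-1}\gamma'$ with $\gamma,\gamma'$ positive \cite{De72}.

\subsection{The ideal $\CJ$}\label{ssec: J}
Call $x\in W$ {\it rigid} if $x\neq e$ and $x$ has a unique reduced expression. Put
\[\Gamma_s=\{xw_0\mid x\text{ is rigid and }sx<x\},\qquad J=\{w_0\}\sqcup\bigsqcup_{s\in S}\Gamma_s.\]
The rigid elements of each irreducible factor of $W$ form a two-sided cell, adjacent to the cell $\{e\}$ \cite[Proposition 3.8]{Lu83}. Multiplication by $w_0$ reverses the two-sided order \cite{KL79}. Hence the sums of shifts of the $B_y$, $y\in J$, form a two-sided tensor ideal $\CJ\subset\SB$. Note that
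\begin{equation}\label{eq: ascent}
\text{for $y\in J$:}\qquad sy>y\iff y\in\Gamma_s.
\end{equation}

Write $y\rightsquigarrow z$ if there are $t,u\in S$ such that $yt<y$, $zt>z$, and $B_z$ is a summand of $B_yB_u$.

\begin{Lem}\label{lem: chain}
Any two elements of $\Gamma_s$ are joined by a chain of arrows $\rightsquigarrow$, in either direction.
\end{Lem}
\begin{proof}
Nonempty prefixes of a rigid element are rigid. So it suffices to consider $y=xw_0$ and $z=x'w_0$, where $x=s_1\cdots s_k$ and $x'=s_1\cdots s_{k+1}$ are reduced expressions of rigid elements. Put $u=w_0s_kw_0$ and $t=w_0s_{k+1}w_0$. Then $z=yt<y$. The only right ascent of $y$ is $u$, and the only right ascent of $z$ is $t\neq u$. By \ref{S2}, $B_z$ is a summand of $B_yB_u$, and $B_y$ is a summand of $B_zB_t$. Thus $y\rightsquigarrow z$, and exchanging the roles of $t$ and $u$ gives $z\rightsquigarrow y$.
\end{proof}

In particular, the ideal $\CJ$ is generated by the bimodules $B_{sw_0}$.

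\section{The ends of an invertible complex}\label{sec: ends}

In this section $X$ is an invertible object of $\CH$.

\subsection{Centered complexes}

\begin{Lem}\label{lem: ends}
Let $B,B'\in\SB$, and let $M,N$ be the minimal complexes of $XB$ and $XB'$. Suppose that $M$ lies in degrees $\geq a$, that $N$ lies in degrees $\leq b$, and that shifts of the same $B_y$ occur in both $M^a$ and $N^b$. Then $a=b$.
\end{Lem}
\begin{proof}
After shifting $B$ and $B'$ we may assume that $B_y$ is a summand of $M^a$ and of $N^b$. The composition $M^a\rightarrow B_y\rightarrow N^b$ defines a chain map $M\rightarrow N[b-a]$. It is not radical, whereas all components of a null-homotopic map between minimal complexes are radical. Hence
\[\Hom_{\CH}(B,B'[b-a])\cong\Hom_{\CH}(M,N[b-a])\neq0,\]
which forces $a=b$.
\end{proof}

\begin{Lem}\label{lem: V}
(a) We have $\BV X\cong R_w(j)[i]$ for some $w\in W$ and $i,j\in\BZ$.

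\noindent
(b) The minimal complex of $XB_{w_0}$ is a nonzero sum of shifts of $B_{w_0}$, placed in the single degree $-i$.
\end{Lem}
\begin{proof}
(a) Tensoring with $X$ is an autoequivalence of the bounded homotopy category of finitely generated graded free left $R$-modules. Let $P$ be the image of $R$. By the argument of Lemma \ref{lem: ends}, the minimal complex of $P$ lies in one degree. The right action gives an isomorphism $R\cong\End^\bullet(P)$. So $P$ has rank one, and the right action differs from the left action by a graded automorphism of $R$. This automorphism fixes $R^W$, because the two actions of $R^W$ agree on every Soergel bimodule. By Galois theory it belongs to $W$.

\noindent
(b) By \ref{S2}, all terms of $XB_{w_0}$ are sums of shifts of $B_{w_0}$. By Lemma \ref{lem: ends} the minimal complex lies in one degree, which we find by applying $\BV$.
\end{proof}

\begin{defi}
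We call $X$ {\it centered} if $XB_{w_0}$ lies in degree $0$. In this case, let $[a(X),b(X)]$ be the smallest interval that contains the degrees of the minimal complexes of all $XB$ with $B\in\CJ$. Let $\Sigma^i(X)\subset J$ be the set of $y$ such that a shift of $B_y$ occurs in degree $i$ in one of these minimal complexes.
\end{defi}

Centered objects form a subgroup of $\Pic(\CH)$, which contains all $F_\beta$ and is stable under $\BD$. We have $a(X)\leq0\leq b(X)$ and $\Sigma^i(\BD X)=\Sigma^{-i}(X)$.

\subsection{The ends are unions of cells}

\begin{Prop}\label{prop: cells}
Let $X$ be centered, and let $a\leq a(X)$ and $b\geq b(X)$.

\noindent
(a) If $a<b$, then $\Sigma^a(X)\cap\Sigma^b(X)=\emptyset$. If $b>0$, then $w_0\notin\Sigma^b(X)$.

\noindent
(b) If $\Sigma^b(X)$ meets $\Gamma_s$, then it contains $\Gamma_s$.
\end{Prop}
\begin{proof}
(a) Apply Lemma \ref{lem: ends}. For the second claim take $B=B_{w_0}$.

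\noindent
(b) By Lemma \ref{lem: chain}, it suffices to show that $y\in\Sigma^b(X)$ and $y\rightsquigarrow z$ imply $z\in\Sigma^b(X)$. Let $t,u$ be as in the definition of $\rightsquigarrow$.

{\it Step 1:} For any $x\in W$, a summand $B_z(l)$ of $B_xB_tB_u$ has $l\leq1$. Indeed, by \ref{S2}, $B_xB_t$ is a sum of objects $B_{x'}(l')$ with $l'\leq1$ and $x't<x'$. Since $zt>z$, we have $x'\neq z$, so $B_z$ can occur in $B_{x'}B_u$ only without shift. On the other hand, $B_yB_t$ contains $B_y(1)$, so there is a split surjection $\pi\colon B_yB_tB_u\rightarrow B_z(1)$.

{\it Step 2:} Choose $B\in\CJ$ so that the minimal complex $M$ of $XB$ has a split surjection $p\colon M^b\rightarrow B_y$. The complex $N=MB_tB_u$ represents $X\star(BB_tB_u)$ and lies in degrees $\leq b$. The map
\[\phi=\pi\circ(p\star\mathrm{id})\colon N^b\rightarrow B_z(1)\]
is a split surjection.

We claim that $\phi\circ d_N$ is radical. If $p\circ d_M$ is nonzero on a summand $B_x(k)$ of $M^{b-1}$, then $k<0$ by \ref{S1} and minimality. By Step 1, $B_x(k)B_tB_u$ has no summand $B_z(1)$. This proves the claim.

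{\it Step 3:} Write $N=N_{\min}\oplus N_0$ with $N_{\min}$ minimal and $N_0$ contractible. The differential $N_0^{b-1}\rightarrow N_0^b$ is a split surjection, so $\phi$ is radical on $N_0^b$ by Step 2. Hence $\phi$ is not radical on $N_{\min}^b$, and $B_z(1)$ is a summand of $N_{\min}^b$.
\end{proof}

\begin{Lem}\label{lem: one step}
Let $X$ be centered, let $a\leq a(X)$ and $b\geq b(X)$, and let $s\in S$.

\noindent
(a) We have $b(F_s^{-1}X)\leq b$ and $\Sigma^b(F_s^{-1}X)\cap\Gamma_s=\emptyset$. Likewise, $a(F_sX)\geq a$ and $\Sigma^a(F_sX)\cap\Gamma_s=\emptyset$.

\noindent
(b) We have $a(F_s^{-1}X)\geq a$ if and only if $\Sigma^a(X)\cap\Gamma_s=\emptyset$. Likewise, $b(F_sX)\leq b$ if and only if $\Sigma^b(X)\cap\Gamma_s=\emptyset$.
\end{Lem}
\begin{proof}
In each part, $\BD$ exchanges the two statements, so we prove the first. Let $M$ be the minimal complex of $XB$ with $B\in\CJ$.

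(a) The complex $F_s^{-1}M$ lies in degrees $\leq b$, and its term in degree $b$ is $B_sM^b$. By \ref{S2}, every summand $B_y(k)$ of this term has $sy<y$.

(b) Suppose that $\Sigma^a(X)\cap\Gamma_s=\emptyset$. By \eqref{eq: absorb} and \eqref{eq: ascent}, $F_s^{-1}M^a\in\SB$. Since $M$ is an extension of $M^a[-a]$ and an object of $\CH^{\geq a+1}$, we get $F_s^{-1}M\in\CH^{\geq a}$. For the converse, apply the second statement of (a) to $F_s^{-1}X$.
\end{proof}

\section{The braid underlying an invertible complex}\label{sec: braid}

\subsection{Existence}

\begin{Prop}\label{prop: reduce}
If $X$ is centered, then there is $\beta\in\Br$ such that $F_\beta^{-1}X\star\CJ\subset\CJ$.
\end{Prop}
\begin{proof}
{\it Step 1:} Put $a=a(X)$ and $b=b(X)$, and suppose that $b>0$. Among the elements $w\in W$ with $a(F_w^{-1}X)\geq a$, choose one of maximal length, and put $Y=F_w^{-1}X$. By Lemma \ref{lem: one step}(a), $b(Y)\leq b$. We claim that $b(Y)<b$.

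Otherwise $\Sigma^b(Y)\neq\emptyset$. By Proposition \ref{prop: cells}, there is $s\in S$ with
\[\Gamma_s\subset\Sigma^b(Y),\qquad\Gamma_s\cap\Sigma^a(Y)=\emptyset.\]
If $ws<w$, then $Y\cong F_s^{-1}(F_{ws}^{-1}X)$, and the first condition contradicts Lemma \ref{lem: one step}(a). So $ws>w$ and $F_{ws}^{-1}X\cong F_s^{-1}Y$. By the second condition and Lemma \ref{lem: one step}(b), we have $a(F_{ws}^{-1}X)\geq a$. This contradicts the choice of $w$.

{\it Step 2:} Repeating Step 1, we reach $b(X)=0$. Now we apply Step 1 repeatedly to $\BD X$. Since Step 1 never decreases $a$, we reach $a=b=0$. This proves the proposition, because $\BD$ takes Rouquier complexes to Rouquier complexes.
\end{proof}

\begin{Prop}\label{prop: identify}
Let $X$ be invertible with $X\star\CJ\subset\CJ$. Then $\BV X\cong R(j)$ for some $j$, and the functor $X(-j)\star-$ is isomorphic to the identity on $\CJ$. In particular $X(-j)\in\sN$, and $\BV X\cong R$ for all $X\in\sN$.
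\end{Prop}
\begin{proof}
The complex $X$ is centered, so $\BV X\cong R_w(j)$ by Lemma \ref{lem: V}. For $s\in S$, the bimodule $R_wB_{sw_0}\cong X(-j)B_{sw_0}$ is an indecomposable Soergel bimodule, hence a shift of some $B_y$. By \ref{S4},
\[w\cdot\{x\mid x\leq sw_0\}=\{x\mid x\leq y\}.\]
The left side is a proper subset of $W$, so $y\neq w_0$ and neither side contains $w_0$. Thus $w^{-1}w_0\not\leq sw_0$, which means that $s\not\leq w^{-1}$. As $s$ is arbitrary, $w=e$.

We now have isomorphisms $\BV(X(-j)B)\cong B$ that are natural in $B\in\CJ$. They lift to natural isomorphisms in $\CH$, because $\BV$ is fully faithful on $\SB$. Finally, if $X\in\sN$, then $B(j)\cong B$ for all $B\in\CJ$, so $j=0$.
\end{proof}

\subsection{Uniqueness}

\begin{Lem}\label{lem: amplitude}
For $w\in W$ we have $b(F_w)\leq1$ and $a(F_w^{-1})\geq-1$.
\end{Lem}
\begin{proof}
The second inequality follows from the first by applying $\BD$.

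{\it Step 1:} Fix a strictly dominant $\rho\in\h^*$. For $M\in\CH$ put
\[\kappa(M)=\sum_i(-1)^im(M^i)\rho\in\h^*.\]
Since $m(B_s)-m(R)=s$, we have $\kappa(F_wM)=w\kappa(M)$. For $y\in W$ and $t\in S$,
\[\langle\kappa(B_y),\alpha_t^\vee\rangle=\sum_{x<tx}\big(m_x(B_y)-m_{tx}(B_y)\big)\langle x\rho,\alpha_t^\vee\rangle.\]
If $ty<y$, this is zero by \ref{S4}. If $ty>y$, it is positive: all terms are nonnegative by \eqref{eq: monotone}, and the term $x=y$ is positive. In particular, $\kappa(B)$ is strictly dominant for $B=\bigoplus_{t\in S}B_{tw_0}$.

{\it Step 2:} We use induction on the length. Suppose that $b(F_w)\leq1$ and $sw>w$. By Lemma \ref{lem: one step}(b), we need to show that $\Sigma^1(F_w)\cap\Gamma_s=\emptyset$. If this fails, then $\Sigma^0(F_w)\cap\Gamma_s=\emptyset$ by Proposition \ref{prop: cells}. So elements of $\Gamma_s$ occur in the minimal complex of $F_wB$ only in degree $1$. By Step 1 and \eqref{eq: ascent}, $\langle w\kappa(B),\alpha_s^\vee\rangle\leq0$. This is impossible, since $sw>w$ and $\kappa(B)$ is strictly dominant.
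\end{proof}

\begin{Prop}\label{prop: positive}
A braid $\beta$ is positive if and only if $a(F_\beta)=0$.
\end{Prop}
\begin{proof}
Positive braids clearly have $a(F_\beta)=0$. We prove the converse.

{\it Step 1:} Let $X$ be centered with $a(X)=a(F_s^{-1}X)=a(F_t^{-1}X)=0$. We show that $a(F_x^{-1}X)=0$ for all $x\in\langle s,t\rangle$. Let $M$ be the minimal complex of $XB$ with $B\in\CJ$. By Lemma \ref{lem: one step}(b), every summand $B_y(k)$ of $M^0$ has $sy<y$ and $ty<y$. So $F_x^{-1}M^0\in\SB$ by \eqref{eq: absorb}. For $i\geq1$ we have $F_x^{-1}M^i[-i]\in\CH^{\geq0}$ by Lemma \ref{lem: amplitude}. Hence $F_x^{-1}M\in\CH^{\geq0}$.

{\it Step 2:} Let $\beta$ be positive with $a(F_s^{-1}F_\beta)=0$. We show by induction on the length of $\beta$ that $s^{-1}\beta$ is positive. By Lemma \ref{lem: one step}(b) we have $a(F_s^{-1})<0$, so $\beta\neq1$. Let $t$ be the first letter of a positive word for $\beta$. We may assume that $t\neq s$.

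For $1\leq k\leq m_{st}$, let $x_k=tst\cdots$ be the alternating positive braid with $k$ letters. Suppose that $k<m_{st}$ and that $x_k^{-1}\beta$ is positive, as it is for $k=1$. Step 1 gives $a(F_{x_{k+1}}^{-1}F_\beta)=0$. The induction hypothesis, applied to the shorter braid $x_k^{-1}\beta$, shows that $x_{k+1}^{-1}\beta$ is positive. So $x_{m_{st}}^{-1}\beta$ is positive. By the braid relation, $x_{m_{st}}$ has a positive word beginning with $s$.

{\it Step 3:} Suppose that $a(F_\beta)=0$. Write $\beta=\gamma^{-1}\gamma'$ with $\gamma,\gamma'$ positive and $\gamma$ as short as possible. If $\gamma=s\gamma_1$ with $\gamma_1$ positive, then $a(F_s^{-1}F_{\gamma'})=a(F_{\gamma_1}F_\beta)=0$. By Step 2, $s^{-1}\gamma'$ is positive, which contradicts the choice of $\gamma$. Hence $\gamma=1$.
\end{proof}

\begin{Thm}\label{thm: semidirect}
The subgroup $\sN$ is normal in $\Pic(\CH)$. Every invertible $X$ has a unique decomposition
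\[X\cong F_\beta\star X_0(j)[i],\qquad\beta\in\Br,\quad X_0\in\sN,\quad i,j\in\BZ.\]
\end{Thm}
\begin{proof}
The decomposition exists by Lemma \ref{lem: V} and Propositions \ref{prop: reduce} and \ref{prop: identify}.

For uniqueness, suppose that $F_\beta(j)[i]\in\sN$. Then $i=0$, since $F_\beta$ is centered. Moreover $a(F_\beta)=a(F_\beta^{-1})=0$. By Proposition \ref{prop: positive}, both $\beta$ and $\beta^{-1}$ are positive, so $\beta=1$. Then $j=0$.

Finally, let $X_0\in\sN$ and $B\in\CJ$. Up to a cohomological shift, $F_s^{\pm1}B$ is the cone of a morphism in $\CJ$. The functor $X_0\star-$ is isomorphic to the identity on $\CJ$, so $X_0F_s^{\pm1}B\cong F_s^{\pm1}B$. Hence $F_s^{\mp1}X_0F_s^{\pm1}\in\sN$. The shifts, the $F_s$ and $\sN$ generate $\Pic(\CH)$, so $\sN$ is normal.
\end{proof}

\section{Dihedral groups}\label{sec: rank two}

Let $\CJ^+\subset\SB$ be the tensor ideal formed by the sums of shifts of the $B_y$ with $y\neq e$. Multiplication by $\alpha_s$ on $R$ is the composition of the maps $R\rightarrow B_s(1)\rightarrow R(2)$. Therefore
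\begin{equation}\label{eq: augmentation}
\text{every endomorphism of $R$ of positive degree factors through $\CJ^+$.}
\end{equation}

\begin{Thm}\label{thm: Bs}
Let $r\geq2$. If $X$ is invertible and $XB_s\cong B_s$ for all $s\in S$, then $X\cong R$.
\end{Thm}
\begin{proof}
Every $B_y$ with $y\neq e$ is a summand of some $B_sB'$ with $B'\in\SB$, and $X^{\pm1}B_sB'\cong B_sB'$. So $X^{\pm1}\star\CJ^+\subset\CJ^+$. Since $r\geq2$, we have $\CJ\subset\CJ^+$, and hence $X\star\CJ\subset\CJ$. By Proposition \ref{prop: identify}, $\BV X$ is a grading shift of $R$. As $XB_s\cong B_s$, we get $\BV X\cong R$. We represent $X$ by its minimal complex.

{\it Step 1: The shape of $X$.} By \eqref{eq: augmentation}, the quotient of $\SB$ by the morphisms factoring through $\CJ^+$ is the monoidal category of finite dimensional graded vector spaces. The image of $X$ is an invertible complex with zero differential. So the terms of $X$ contain exactly one shift of $R$ in total.

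Let $p$ and $n$ be the lowest and the highest degree of $X$. Then $p\leq0\leq n$, since $\BV X\cong R$. Compare $X=X\star R$ with the objects $XB_sB'\cong B_sB'$ by means of Lemma \ref{lem: ends}. If $n\neq0$, we find that $X^n$ contains no $B_y$ with $y\neq e$. If $p\neq0$, the same holds for $X^p$. Hence $p=0$ or $n=0$. By \eqref{eq: inverse}, after replacing $X$ by $X^{-1}$ we may assume that $p=0$.

If $n=0$, then $X\cong R$. Suppose that $n>0$. Then $X^n=R(j)$ for some $j$, and $X^0,\dots,X^{n-1}\in\CJ^+$. Adding the kernel of the first differential in degree $-1$, we get a minimal complex
\[C=[R\rightarrow X^0\rightarrow\cdots\rightarrow X^{n-1}\rightarrow R(j)].\]

{\it Step 2: For $B\in\CJ^+$, the complex $\Hom^\bullet(B,C)$ is exact.} In degrees $-1$ and $0$ this is the left exactness of $\Hom$. In degree $i>0$ the cohomology is
\[\Hom^\bullet_{\CH}(B,X[i])\cong\Hom^\bullet_{\CH}(X^{-1}B,R[i])=0,\]
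because $X^{-1}B\in\SB$.

{\it Step 3: We have $j>0$.} Decompose the terms of $C$ into indecomposables. The differential is nonzero on the first term $R$. It is also nonzero on each summand of $X^0,\dots,X^{n-1}$. Otherwise the inclusion of that summand would factor through the differential by Step 2, contradicting minimality. Following nonzero components of the differential, we obtain a chain of nonzero radical maps between indecomposables which leads from $R$ to $R(j)$. By \ref{S1}, $j\geq n+1$.

{\it Step 4: A contradiction.} Let $c_y\in\BZ[v^{\pm1}]$ be the sum of $(-1)^iv^{-k}$ over all summands $B_y(k)$ of all terms $C^i$. Let $\chi_x$ be the graded Euler characteristic of $\Hom^\bullet(B_x,C)$. By \ref{S3},
\begin{equation}\label{eq: euler}
\sum_yg_{x,y}\,c_y=(1-v^2)^r\chi_x.
\end{equation}
By Step 2, $\chi_x=0$ for $x\neq e$. The cohomology of $\Hom^\bullet(R,C)$ is a finitely generated $R$-module. By Step 2 and \eqref{eq: augmentation}, it is killed by all elements of positive degree. So it is finite dimensional, and $\chi_e\in\BZ[v^{\pm1}]$.

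Since $\det(g_{x,y})=1$, equation \eqref{eq: euler} shows that $(1-v^2)^r$ divides every $c_y$. But
\[c_e=-1+(-1)^nv^{-j}\]
with $j>0$, and this binomial has only simple roots. As $r\geq2$, we have a contradiction.
\end{proof}

\begin{Rem}
Theorem \ref{thm: Bs} fails for $r=1$. Indeed, $X=F_s^2(2)$ satisfies $XB_s\cong B_s$. In this case $c_e=v^{-4}-1$.
\end{Rem}

\begin{Cor}\label{cor: dihedral}
If $r\leq2$, then $\Phi\colon\Br\times\BZ^2\rightarrow\Pic(\CH)$ is an isomorphism.
\end{Cor}
\begin{proof}
By Theorem \ref{thm: semidirect}, we must show that $\sN$ is trivial. If $r=1$, then $R\in\CJ$ and this is clear. If $r=2$, every element other than $e$ and $w_0$ is rigid. So $\CJ=\CJ^+$, and Theorem \ref{thm: Bs} applies.
\end{proof}

\section{Complexes below the full twist}\label{sec: window}

In this section the rank is arbitrary.

\subsection{Extension across codimension two}
Let $\mathfrak a\subset R=\End^\bullet(R)$ be the ideal of endomorphisms that factor through an object of $\CJ$.

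\begin{Lem}\label{lem: codim}
The ideal $\mathfrak a$ is not contained in any prime ideal of height at most one.
\end{Lem}
\begin{proof}
We ignore grading shifts and signs. It suffices to find, for each positive root $\alpha$, a product of roots in $\mathfrak a$ that is not divisible by $\alpha$.

Consider the bimodule maps $R_s\rightarrow B_s\rightarrow R_s$ given by
\[1\mapsto\tfrac12(\alpha_s\otimes1-1\otimes\alpha_s),\qquad f\otimes g\mapsto f\,s(g).\]
Their composition is left multiplication by $\alpha_s$. Tensoring these maps along a reduced expression $y=s_1\cdots s_k$, we get maps $R_y\rightarrow B_{s_1}\cdots B_{s_k}\rightarrow R_y$. Their composition is left multiplication by
\[p_y=\prod_{\gamma>0,\ y^{-1}\gamma<0}\gamma.\]
Apart from $B_y$, the summands of $B_{s_1}\cdots B_{s_k}$ are shifts of $B_z$ with $z<y$. They are torsion free, so by \ref{S4} they receive no nonzero maps from $R_y$. Hence $p_y$ factors through $B_y$.

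Write $\alpha=x\alpha_s$ with $x\in W$ and $s\in S$, and take $y=sw_0$. Then $\alpha$ does not divide $p_x$, and $\alpha_s$ does not divide $p_y$. So $f=p_x\cdot x(p_y)$ is a product of roots not divisible by $\alpha$. Left multiplication by $f$ on $R_{xy}=R_xR_y$ factors through $B=B_xB_y\in\CJ$. Applying $\op$, right multiplication by $f$ on $R_{(xy)^{-1}}$ factors through $B^{\op}$. The tensor product of these two endomorphisms is $f^2\in\End^\bullet(R)$, and it factors through $BB^{\op}\in\CJ$.
\end{proof}

\begin{Prop}\label{prop: hartogs}
Let $X\in\sN$. If the $R$-modules $\Hom^\bullet_{\CH}(R,X)$ and $\Hom^\bullet_{\CH}(R,X^{-1})$ are reflexive, then $X\cong R$.
\end{Prop}
\begin{proof}
{\it Step 1:} Fix an isomorphism $\BV X\cong R$. For $B\in\SB$, the functor $\BV$ gives a map
\[\tau_B\colon\Hom^\bullet_{\CH}(B,X)\rightarrow\Hom^\bullet(B,R),\]
which is natural in $B$. If $B\in\CJ$, then $\tau_B$ is bijective. Indeed, after tensoring with $X^{-1}$ it becomes the map induced by $\BV$ on $\Hom^\bullet_{\CH}(X^{-1}B,R)$, and $X^{-1}B\in\SB$.

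{\it Step 2:} Let $f=g\circ h\in\mathfrak a$ be homogeneous, with $h\colon R\rightarrow B$, $g\colon B\rightarrow R$ and $B\in\CJ$. If $\tau_R(\phi)=0$, then $\phi\circ g=0$ by Step 1, so $\phi\circ f=0$. Also $g=\tau_B(\psi)$ for some $\psi$, so $f=\tau_R(\psi\circ h)$. Thus $\mathfrak a$ kills the kernel and the cokernel of $\tau_R$.

By Lemma \ref{lem: codim}, $\tau_R$ is an isomorphism at all primes of height at most one. Its source and target are reflexive, so it is an isomorphism. Hence there is $\phi\colon R\rightarrow X$ of degree $0$ such that $\BV\phi$ is an isomorphism.

{\it Step 3:} The same argument gives a map $R\rightarrow X^{-1}$. Tensoring it with $X$, we get $\psi\colon X\rightarrow R$ such that $\BV\psi$ is an isomorphism. The maps $\psi\phi$ and $\phi\psi$ are nonzero elements of $\End(R)=\BR$ and $\End_{\CH}(X)=\BR$. So $\phi$ is an isomorphism.
\end{proof}

\subsection{Reflexivity}
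The next lemma is related to the description of the full twist as a Serre functor \cite{GHMN19}. We deduce it from \eqref{eq: LW}.

\begin{Lem}\label{lem: reflexive}
Let $Y\in\CH$. If $\bF^2Y\in\CH^{\geq0}$ or $Y\bF^2\in\CH^{\geq0}$, then $\Hom^\bullet_{\CH}(R,Y)$ is a reflexive $R$-module.
\end{Lem}
\begin{proof}
The functor $\op$ exchanges the two hypotheses, so we assume the first. We regard all Hom spaces as right $R$-modules.

{\it Step 1:} Let $\mathcal E$ be the closure of the set of objects $E_w(k)$ under extensions and summands. It is stable under $-\star B_s$. Indeed, if $ws>w$, there is a triangle
\[E_w(-1)\rightarrow E_wB_s\rightarrow E_{ws}\xrightarrow{+1}.\]
If $ws<w$, then $E_wB_s\cong E_{ws}B_s(1)$ by \eqref{eq: absorb}, and we are in the previous case.

Since $\bF^{-1}=E_{w_0}$, we get $\bF^{-1}B\in\mathcal E$ for all $B\in\SB$. By \eqref{eq: LW}, the module
\[\Hom^\bullet_{\CH}(R,\bF^{-2}B[i])\cong\Hom^\bullet_{\CH}(\bF,\bF^{-1}B[i])\]
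is zero for $i\neq0$, and is free of finite rank for $i=0$.

{\it Step 2:} Write $Y=\bF^{-2}M$, where the complex $M$ lies in nonnegative degrees. By Step 1 and the stupid filtration of $M$, the module $\Hom^\bullet_{\CH}(R,Y)$ is the kernel of
\[\Hom^\bullet_{\CH}(R,\bF^{-2}M^0)\rightarrow\Hom^\bullet_{\CH}(R,\bF^{-2}M^1).\]
The kernel of a map between free $R$-modules of finite rank is reflexive.
\end{proof}

\subsection{Main results}

\begin{Thm}\label{thm: window}
Let $X$ be invertible. Then $R\leq X\leq\bF^2$ if and only if $X\cong F_\beta(j)$, where $\beta$ and $\beta^{-1}\Delta^2$ are positive.
\end{Thm}
\begin{proof}
The ``if'' part is clear. Suppose that $X$ and $X^{-1}\bF^2$ lie in $\CH^{\geq0}$. Then $XB_{w_0}$ and $X^{-1}B_{w_0}$ both lie in nonnegative degrees, so $X$ is centered by Lemma \ref{lem: V}. By Theorem \ref{thm: semidirect}, after a grading shift we have $X\cong F_\beta X_0$ with $X_0\in\sN$.

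{\it Step 1:} We have $a(F_\beta)=a(X)=0$, so $\beta$ is positive by Proposition \ref{prop: positive}. Put $\gamma=\beta^{-1}\Delta^2=\Delta^2\beta^{-1}$. Since $\sN$ is normal, $X^{-1}\bF^2\cong F_\gamma X_1$ for some $X_1\in\sN$. So $\gamma$ is positive for the same reason.

{\it Step 2:} By Step 1, both objects
\[\bF^2X_0\cong F_\gamma X,\qquad X_0^{-1}\bF^2\cong(X^{-1}\bF^2)F_\beta\]
lie in $\CH^{\geq0}$. By Lemma \ref{lem: reflexive}, the modules $\Hom^\bullet_{\CH}(R,X_0^{\pm1})$ are reflexive. Proposition \ref{prop: hartogs} now gives $X_0\cong R$.
\end{proof}

\begin{Lem}\label{lem: between}
Let $X$ be centered, with minimal complex in degrees $[p,n]$. Then $\bF^p\leq X\leq\bF^n$.
\end{Lem}
\begin{proof}
We have $p\leq0\leq n$. Let $Y\in\CH^{\leq k}$ be centered, with $k>0$. We claim that $\bF^{-1}Y\in\CH^{\leq k-1}$.

For each $s\in S$ we can write $\bF^{-1}Y\cong F_s^{-1}Y'$ with $Y'\in\CH^{\leq k}$. So every summand $B_y(l)$ in degree $k$ of the minimal complex of $\bF^{-1}Y$ has $sy<y$. This holds for all $s$, so $y=w_0$. But $\bF^{-1}YB_{w_0}$ lies in degree $0$, and Lemma \ref{lem: ends} excludes such a summand. This proves the claim.

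By induction, $\bF^{-n}X\in\CH^{\leq0}$. By \eqref{eq: inverse} this means that $X\leq\bF^n$. The same argument for $\BD X$ gives $\bF^{-p}X\in\CH^{\geq0}$.
\end{proof}

\begin{Cor}\label{cor: short}
An invertible complex concentrated in three consecutive degrees is isomorphic to some $F_\beta(j)[i]$.
\end{Cor}
\begin{proof}
After a cohomological shift, the complex $X$ is centered and lies in degrees $[p,p+2]$. By Lemma \ref{lem: between}, $R\leq\bF^{-p}X\leq\bF^2$. Apply Theorem \ref{thm: window} to $\bF^{-p}X$.
\end{proof}

\end{document}
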